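\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\GL{\mathrm{GL}_2}\def\SL{\mathrm{SL}_2}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cV{\mathcal V}\def\n{\mathfrak n}
\DeclareMathOperator{\nr}{nr}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[The true size of newforms]{The true size of newforms on $\GL$ with highly ramified central character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an $L^2$-normalized cuspidal newform on $\GL$ of level $N$, whose central character has conductor $C$. The maximum of its Whittaker function $W_\phi$ is a lower bound for $\|\phi\|_\infty$. We show that in the depth aspect $N=p^n$ it is the true size, in the strong form
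$$\|\phi\|_\infty=(1+O(N^{-\delta}))\|W_\phi\|_\infty,$$
whenever $C\ge N^{1-\delta}$. The result holds for holomorphic and Maa{\ss} forms, and is unconditional. It follows that for fixed $p$ we have $\|\phi\|_\infty=N^{\frac14+o(1)}(N/C)^{-\vartheta}$, where $\vartheta$ is $\frac13$ or $\frac12$ according to a local square class. The main step is a power saving over the bound $N^{\frac14}$ away from the cusps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a unitary cuspidal automorphic representation of $\GL(\A_\Q)$ of conductor $N=\prod_pp^{n_p}$, and let $C$ be the conductor of its central character. Let $\phi\in\pi$ be the newform, holomorphic or Maa{\ss}, normalized by $\|\phi\|_2=1$ for the probability measure. In the level aspect, the sup norm problem asks where $\|\phi\|_\infty$ lies between the trivial bounds
$$1\le\|\phi\|_\infty\ll N^{\frac12+\epsilon}.$$
Throughout, implied constants may depend on $\epsilon$ and on a bound for the archimedean parameters of $\pi$.

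For squarefree $N$ and trivial character, the exponent $\frac12$ was first lowered by Blomer and Holowinsky~\cite{BH}. Harcos and Templier~\cite{HT} reached $\frac13$, and Khayutin, Nelson and Steiner~\cite{KNS} reached $\frac14$. For square $N$, the exponent $\frac14$ was obtained by Saha~\cite{hybrid} when $C\mid\sqrt N$, and by Comtat~\cite{Comtat} for every $C$ under the Ramanujan Conjecture. On compact surfaces, Hu and Saha~\cite{HuSaha} went below $\frac14$ in the depth aspect, for characters that are not highly ramified.

Lower bounds come from the Whittaker function $W_\phi(g)=\int_{\Q\backslash\A_\Q}\phi(n(x)g)\psi(-x)\,dx$. It factors as $c_\phi\prod_{p\le\infty}W_p$ with $|c_\phi|=N^{o(1)}$, so that
\begin{equation}\label{lower}
\|\phi\|_\infty\ge\|W_\phi\|_\infty=N^{o(1)}\prod_{p\mid N}\|W_p\|_\infty .
\end{equation}
Templier~\cite{Templier} discovered that the product is $N^{\frac14+o(1)}$ when $N=C$ is a square. The local factors were then studied by Saha~\cite{largevalues} and Assing~\cite{Assing}. Saha asked for the true size of $\|\phi\|_\infty$, and raised the possibility that the only obstructions to its being small are these local ones (see~\cite[\S1]{largevalues} and the table in~\cite[\S1.1]{hybrid}). Comtat's theorem confirms this up to a factor $N^\epsilon$, under the Ramanujan Conjecture, when $N=C$ is a square. Once $C$ is smaller than $N$ by a power, the right-hand side of~\eqref{lower} drops below $N^{\frac14}$, which is the limit of both the Whittaker expansion and the fourth moment method.

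We show that~\eqref{lower} is an asymptotic equality in an open range of conductors. Put
$$q=\prod_pp^{\lceil n_p/2\rceil},\qquad J=q^2/C .$$
Thus $J=1$ exactly when $N=C$ is a square.

\begin{theorem}\label{main}
There is an absolute constant $A$ such that, for every positive integer $Q$ with $Q^A\mid N$,
$$\|\phi\|_\infty=\|W_\phi\|_\infty+O\big(J^3N^{\frac14+\epsilon}Q^{-1}\big).$$
\end{theorem}

Suppose that $N=p^n$ and $C>\sqrt N$. Then $\pi_p=\chi_1\boxplus\chi_2$, with unitary characters of conductors $C$ and $N/C$. Choose $b_i\in\Q_p^\times$ such that $\chi_i(\exp x)=\psi(b_ix)$ for $x\in p^2\Z_p$. Set $\vartheta=\frac13$ if $b_1b_2$ is a square in $\Q_p$, and $\vartheta=\frac12$ otherwise. The choices affect $\vartheta$ only when $N/C\le p^{10}$, in which case its value does not matter below.

\begin{theorem}\label{depth}
There is an absolute constant $\delta>0$ with the following property. If $N=p^n$ with $n\ge1/\delta$, and $C\ge N^{1-\delta}$, then uniformly in $p$
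$$\|\phi\|_\infty=\big(1+O(N^{-\delta})\big)\|W_\phi\|_\infty .$$
In particular, for $p$ fixed and $n\to\infty$,
$$\|\phi\|_\infty=N^{\frac14+o(1)}(N/C)^{-\vartheta}.$$
\end{theorem}

So the sup norm is asymptotically a product of local factors, and its exponent is not a function of $N$ and $C$ alone. No hypothesis is made on the Hecke eigenvalues. The case $Q=J=1$ of Theorem~\ref{main} already removes the Ramanujan Conjecture from the optimal bound of~\cite{Comtat}.

Both theorems rest on a bound for the \emph{balanced newform}
$$f(g)=\phi\big(g\,a(q)_{\rm fin}\big),\qquad g\in\SL(\R),$$
away from the cusps. Here $a(q)_{\rm fin}$ is the matrix $\mathrm{diag}(q,1)$ placed at the finite places.

\begin{theorem}\label{bulk}
Let $Q^A\mid N$. If the image of $g\cdot i$ in $\SL(\Z)\backslash\mathbb H$ has height at most $Q^2$, then $f(g)\ll J^3N^{\frac14+\epsilon}Q^{-1}$.
\end{theorem}

For the analogous vectors on compact surfaces, classical amplification gives the exponent $\frac13$~\cite{compact}.

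\begin{remark}
The constant $\delta$ is very small and we have not optimized it. We gain nothing over $N^{\frac14+\epsilon}$ unless $N$ is divisible by a high power, so the case $N=p^2$ of the asymptotic formula is not covered. For dihedral $\pi$ the implied constants are ineffective.
\end{remark}

We now describe the proof. Near the cusps we use Comtat's observation that the Whittaker expansion is supported on an arithmetic progression. We combine it with an eighth moment of Hecke eigenvalues, as in~\cite{HNS} and as suggested in~\cite[Remark~1]{Comtat}.

Elsewhere we use the theta function approach to fourth moments of Steiner, Khayutin and Nelson~\cite{Steiner,KS,KNS}, and insert an amplifier as in~\cite{IS}. We write the amplified moment in the form
$$\sum_{r\bmod q^2}\chi(r)F(\Lambda_r).$$
Here $\chi$ is the nebentypus, the $\Lambda_r$ are unimodular lattices of signature $(4,4)$, and $F$ counts isotropic vectors. Taking absolute values leads to the exponent $\frac14$, so the problem is to find cancellation.

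The main new ingredient is Lemma~\ref{orthogonality}, which says that $\chi$ is orthogonal to \emph{every} bounded Lipschitz function of $\Lambda_r$. The lattices form a sphere in a tree. If $F$ correlated with $\chi$, then the shape of a small cap of this sphere would reveal the direction of the centre. A double count then shows that larger and larger caps come in fewer and fewer shapes, until there are none. This is in the spirit of effective versions of Ratner's theorems such as~\cite{LMW}, but it is elementary and does not prove equidistribution.

The function $F$ is unbounded, and the lattices in the cusp make a genuine contribution, as in~\cite{EMM}. We control them by triality. We also have to remove a contribution of Eisenstein series, as in the work of Duke, Friedlander and Iwaniec~\cite{DFI} on subconvexity with primitive nebentypus.

Section~\ref{local} contains the local estimates, and Section~\ref{lattices} studies the lattices. The theorems are proved in Section~\ref{global}.

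\section{Local bounds}\label{local}

\subsection{Generalities}
We write $e(x)=e^{2\pi ix}$, $a(t)=\mat t001$, $n(x)=\mat1x01$, $w=\mat01{-1}0$, and $h_t=\mat t00{1/t}$. The adjugate of a matrix $X$ is $\bar X$. For $m\ge1$ let
$$R_m=\begin{bmatrix}\Z&m\Z\\m\Z&\Z\end{bmatrix},\qquad R=R_q .$$
A \emph{cusp} is a primitive column vector $\xi=(\xi_1,\xi_2)^T\in\Z^2$, taken up to sign. We attach to it
$$\n_\xi=\begin{bmatrix}-\xi_1\xi_2&\xi_1^2\\-\xi_2^2&\xi_1\xi_2\end{bmatrix},\qquad D_\xi(m)=(\xi_1\xi_2,m),\qquad L_\xi=q/D_\xi(q).$$
If $\sigma\in\SL(\Z)$ has first column $\xi$, then $\sigma n(x)\sigma^{-1}=1+x\n_\xi$. The local Whittaker newforms are normalized by $W_p(1)=1$.

\begin{lemma}\label{pointwise}
Let $p\mid N$, and let $\sigma\in\SL(\Z)$ have first column $\xi$. For $t\in\Q_p^\times$,
$$W_p\big(a(t)\sigma^{-1}a(q)\big)\ll|L_\xi|_p^{-\frac12}\min\big(1,|t|_p^{\frac14}\big).$$
\end{lemma}

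\begin{proof}
Let $n$ and $c$ be the exponents of $p$ in $N$ and $C$. By~\cite[Proposition~2.10]{hybrid}, for $0\le l\le n$ the mean square of $W_p(a(p^i)wn(p^{-l}u))$ over $u\in\Z_p^\times$ vanishes unless $j=i+\max(2l,l+c,n)$ is non-negative, and is then $O(p^{-j/2})$. By~\cite[Lemma~1]{Comtat}, our matrix lies in such a double coset with $i=v_p(t)+\min(\lceil\frac n2\rceil-2l,-\lceil\frac n2\rceil)$, so $j\ge v_p(t)$. Hence the mean square of our function over $t\Z_p^\times$ is $O(\min(1,|t|_p^{1/2}))$.

It remains to see that its modulus is invariant under $t\mapsto tu$ for units $u\equiv1\bmod L_\xi$. The function $x\mapsto|W_p(xa(q))|$ is right invariant under $(R\otimes\Z_p)^\times$. This group contains a matrix $\gamma$ with $\sigma^{-1}\gamma\sigma=\mat u*01$, namely $\mat u0{(u-1)\xi_2/\xi_1}1$ if $p\nmid\xi_1$, and $\mat1{(u-1)\xi_1/\xi_2}0u$ otherwise.
\end{proof}

\subsection{The size of the local Whittaker newform}
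Let $N=p^n$ and $C=p^c$. By~\cite[Theorem~B]{largevalues},
\begin{equation}\label{sahalocal}
p^{\frac12\lfloor\frac{3c}2\rfloor-\frac n2}\ll\|W_p\|_\infty\ll p^{\frac12\lfloor\frac n2\rfloor}.
\end{equation}
The precise size is found by stationary phase, as in~\cite{Assing}. We give the argument in the range that we need.

\begin{lemma}\label{localsize}
If $j=N/C\le N^{\frac14}$, then $\|W_p\|_\infty\asymp_pN^{\frac14}j^{-\vartheta}$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $p$. By~\eqref{sahalocal} we may assume that $j$ is large. A translate of the newform is the Godement section attached to the function $\chi_1^{-1}(x_1)\chi_2(x_2)$ on $(\Z_p^\times)^2$. Writing out its Jacquet integral on the big cell gives $\|W_p\|_\infty\asymp\sup_{t,x}|I(t,x)|$, where
$$I(t,x)=|t|^{\frac12}\int_{\Z_p^\times}\chi_2(s)\,(\chi_1\chi_2^{-1})(s-x)\,\psi\Big(\frac t{s-x}\Big)\frac{ds}{|s-x|},\qquad\int_{\Q_p^\times}|I(t,x)|^2\,d^\times t\asymp1 .$$
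The function $I$ has period $j\Z_p$ in $x$, and $|I(tu,xu)|=|I(t,x)|$ for units $u$. If $|x|\le p$, then $|I(\cdot,x)|$ is therefore invariant under $1+pj\Z_p$, and $I\ll j^{1/2}\le N^{1/4}j^{-1/2}$.

Now let $D=|x|\ge p^2$. The phase has derivative
$$\frac{P(s)}{s(s-x)^2},\qquad P(s)=b_1s^2-\big((b_1+b_2)x+t\big)s+b_2x^2 .$$
Let $MD^2$ be the largest absolute value of a coefficient of $P$. Then $M\gg\max(j,C/D^2)$ and $|t|^{1/2}/D\ll M^{1/2}+(C/D)^{1/2}$. By stationary phase, only the $s$ within $O(M^{-1/3})$ of a root of $P$ contribute. This improves to $O(M^{-1/2})$ unless both roots lie within $p^{-5}$ of the same unit. In the non-degenerate case
$$I\ll1+(C/DM)^{\frac12}\ll(C/j)^{\frac14}=N^{\frac14}j^{-\frac12}.$$
In the degenerate case the product $b_2x^2/b_1$ of the roots is the square of a unit. Then $\vartheta=\frac13$, $D^2\asymp C/j$ and $M\asymp j$, so $I\ll N^{1/4}j^{-1/3}$.

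For the lower bound choose $x$ with $D^2\asymp C/j$, and with $x^2=b_1/b_2$ if $\vartheta=\frac13$. Choose $t_0$ so that $P(1)=0$. Then $|t_0|\asymp CD$, and for $t=t_0$ the integrand is constant on a disc $|s-1|\le\rho$ with $\rho\asymp j^{-\vartheta}$. Average $I(t,x)\psi(-t/(1-x))$ over $|t-t_0|\le D^2/\rho$. This restricts the integral to that disc, so the average has size $(CD)^{1/2}\rho/D\asymp N^{1/4}j^{-\vartheta}$.
\end{proof}

\subsection{Additive characters on the projective line}
A bounded function on a projective line can resemble an additive character in only a few affine charts.

\begin{lemma}\label{poles}
Let $U\ge1$, and let $F$ be a function on $\P^1(\Z/H)$ with $|F|\le1$. Call $\zeta$ a \emph{pole} of $F$ if there are $\gamma\in\GL(\Z/H)$ with $\gamma\infty=\zeta$, and an integer $\omega$ with $(\omega,H)\le U$, such that
$$\Big|\sum_{h\bmod H}F(\gamma h)\,e(\omega h/H)\Big|\ge\frac H{2U^2}.$$
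Then $F$ has $O\big((U\tau(H))^{O(1)}\big)$ poles, where $\tau$ is the divisor function.
\end{lemma}

\begin{proof}
For each pole let $u_\zeta$ be the function $\gamma h\mapsto e(-\omega h/H)$, extended by zero. Given two poles, scale $\gamma'^{-1}\gamma=\mat abcd$ by a unit so that $c\mid H$. Then $\zeta\equiv\zeta'\bmod c$. Put $x=ch+d$ and $\Delta=ad-bc$. We find
$$|\langle u_\zeta,u_{\zeta'}\rangle|=\Big|\sum_{\substack{x\in(\Z/cH)^\times\\x\equiv d\bmod c}}e\Big(\frac{\omega x+\omega'\Delta x^{-1}}{cH}\Big)\Big|\le\tau(H)^2\,U(cH)^{\frac12},$$
on detecting the congruence by additive characters and applying Weil's bound.

Let $X$ be the number of poles. For given $\zeta$ and $c$ there are at most $\min(X,\tau(H)H/c)$ choices of $\zeta'$. Hence $\sum_{\zeta'}|\langle u_\zeta,u_{\zeta'}\rangle|\le\tau(H)^4UHX^{1/2}$. Since $\|F\|_2^2\le\tau(H)H$, the Cauchy--Schwarz inequality gives $(XH/2U^2)^2\le\tau(H)^5UH^2X^{3/2}$.
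\end{proof}

\section{Lattice computations}\label{lattices}

\subsection{The lattices}
Equip $\cV=M_2(\Q)^2$ with the form $\nr(X_1,X_2)=\det X_1-\det X_2$. For $m\ge1$ and $r\in(\Z/m^2)^\times$ put
$$\Lambda(m,r)=m^{-1}\big\{(\gamma_1,\gamma_2)\in R_m^2:\ a_1\equiv ra_2,\ \ d_2\equiv rd_1\pmod{m^2}\big\},$$
where $a_i,d_i$ are the diagonal entries of $\gamma_i$. Let $M(m,r)\subset\Q^2$ be the lattice with basis $e_1=(m,0)$, $e_2=(r/m,1/m)$. Group the diagonal entries into the two vectors $(a_1,a_2)$ and $(d_2,d_1)$. This gives an orthogonal decomposition
\begin{equation}\label{split}
\Lambda(m,r)=\Omega\oplus M(m,r)^2,
\end{equation}
where $\Omega$ consists of the pairs of integral matrices with zero diagonal. On $M(m,r)^2$ the form is the determinant. Hence $\Lambda(m,r)$ is even and unimodular.

Let $|\cdot|$ be the Euclidean norm on $\R^2$ and on $M_2(\R)$. For $g_i\in\SL(\R)$, the \emph{majorant of type} $(g_1,g_2;g_3,g_4)$ is the norm $(|g_1^{-1}X_1g_2|^2+|g_3^{-1}X_2g_4|^2)^{1/2}$ on $\cV\otimes\R$. It is its own dual with respect to $\nr$. So the successive minima of $\Lambda(m,r)$ satisfy $\nu_i\nu_{9-i}\asymp1$, and lattice vectors of length at most $1$ are isotropic. Put $\mu=\nu_1$ and $\alpha=(\nu_1\nu_2\nu_3\nu_4)^{-1}$. A ball of radius $\rho$ contains $\asymp\prod_i\max(1,\rho/\nu_i)$ lattice points, and this is $\asymp\alpha$ if $\rho\asymp1$. In general,
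\begin{equation}\label{ball}
\#\{v:0<|v|\le\rho\}\ll\begin{cases}\rho^2\mu^{-2}&\text{if these vectors are collinear,}\\ \rho^2(1+\rho)^6\alpha&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Triality}
For $v=(X_1,X_2)$ define
\begin{equation}\label{products}
\begin{aligned}
v*(Y_1,Y_2)&=\big((X_1Y_2-Y_1X_2)w^{-1},\ (Y_2\bar X_2-\bar X_1Y_1)w^{-1}\big),\\
v\circ(Z_1w^{-1},Z_2w^{-1})&=\big(Z_1\bar X_2-X_1Z_2,\ \bar X_1Z_1-Z_2X_2\big).
\end{aligned}
\end{equation}
Expanding gives $\nr(v*v')=-\nr(v)\nr(v')$ and $v\circ(v*v')=v*(v\circ v')=\nr(v)v'$. In particular the operator $v\,\circ$ is minus the adjoint of $v\,*$.

The lattice $\Lambda=\Lambda(m,r)$ is closed under $*$. Indeed, let $(X_1,X_2)$ and $(Y_1,Y_2)$ lie in $m\Lambda$, and write their product as $(Z_1w^{-1},Z_2w^{-1})$. The defining congruences show that the diagonal entries of the $Z_i$ vanish modulo $m^2$. They also show that the upper right and lower left entries satisfy $b(Z_1)\equiv r\,b(Z_2)$ and $c(Z_2)\equiv r\,c(Z_1)$ modulo $m^3$. So the product lies in $m^2\Lambda$. By unimodularity, $\Lambda$ is closed under $\circ$ as well.

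Let $|\cdot|_0$, $|\cdot|_1$, $|\cdot|_2$ be the majorants of types
\begin{equation}\label{frames}
(g_1,g_2;g_3,g_4),\qquad(g_1,g_3;g_2,g_4),\qquad(g_1,wg_4;g_2,wg_3),
\end{equation}
with invariants $\mu_i,\alpha_i$. Then $|v*v'|_2\ll|v|_0|v'|_1$ and $|v\circ v'|_1\ll|v|_0|v'|_2$.

\begin{lemma}\label{triality}
We have $\alpha_0\ll\mu_1^{-2}+\mu_2^{-2}$. If the four $g_i$ are equal, then moreover $\mu_i^{-2}+\alpha_i\ll\alpha_0$ for $i=0,1,2$.
\end{lemma}

\begin{proof}
The two products make $\cV\oplus\cV$ a module over the Clifford algebra of $\cV$. It is faithful because that algebra is simple. Let $v_1,\dots,v_4$ realize the first four minima for $|\cdot|_0$. Their Clifford product is non-zero. So for $i=1$ or $2$ it acts as a non-zero endomorphism of $\Lambda$ whose norm for $|\cdot|_i$ is $O(1/\alpha_0)$. Such an endomorphism sends some vector of length $O(1/\mu_i)$ to one of length at least $\mu_i$. Hence $\mu_i^2\ll1/\alpha_0$. The trilinear form $\langle v*v',v''\rangle$ defines such a Clifford action in each of its three variables, so likewise $\alpha_2\ll\mu_0^{-2}+\mu_1^{-2}$.

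If $\sigma\in\Lambda$ is non-zero, the maps $v\mapsto\sigma*v$ and $v\mapsto v\circ\sigma$ have totally isotropic kernels, and so have rank at least $4$. Take four vectors of a reduced basis whose images are independent. Comparing the products of their lengths gives $\mu_0^{-4}\ll\alpha_1\alpha_2$ and $\mu_2^{-4}\ll\alpha_0\alpha_1$. If the $g_i$ are equal, then $|\cdot|_0=|\cdot|_1$. In that case $\mu_2^{-2}\ll\alpha_0$ and $\mu_0^{-4}\ll\alpha_0\alpha_2\ll\alpha_0\mu_0^{-2}$, and the second claim follows.
\end{proof}

\subsection{Counting matrices}\label{counting}
The \emph{index} of $\gamma\in R_m$ is $\iota(\gamma)=(\det\gamma,a,d)\in\Z\times(\Z/m^2)^2$. For a function $\Xi$ of the index and a character $\chi$ modulo $m^2$ put
\begin{equation}\label{seminorm}
\|\Xi\|_\chi^2=\sum_n\ \sum_{r\in(\Z/m^2)^\times}\chi(r)\sum_{a,d}\Xi(n,ra,d)\,\overline{\Xi(n,a,rd)} .
\end{equation}
For each $n$ the inner sum is $\varphi(m^2)$ times the squared norm of an orthogonal projection, so this is a seminorm. We omit the subscript when $\chi$ is trivial. Clearly $\|\Xi\|_\chi\le\||\Xi|\|$.

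The $r$ that link two given indices, if there are any, form a coset of the group $\{r\equiv1\bmod m^2/e\}$, where $e=(a,d,m^2)$. This group has at most $e$ elements. If $\chi$ has conductor $m^2/J$, its sum over the coset vanishes unless $e\mid J$. Therefore
\begin{equation}\label{crude}
\|\Xi\|_\chi^2\le J\sum_n\Big(\sum_{a,d}|\Xi(n,a,d)|\Big)^2 .
\end{equation}

Let $\cA_T[g_1,g_2](\iota)$ be the number of non-zero $\gamma\in R_m$ of index $\iota$ with $|g_1^{-1}\gamma g_2|\le T$. The inner product of $\cA_T[g_1,g_2]$ and $\cA_T[g_3,g_4]$, for trivial $\chi$, counts the pairs $(r,v)$ in which $v\in\Lambda(m,r)$ is isotropic and has two non-zero components of length at most $T/m$. The pairs in which exactly one component vanishes number at most the sum of the two squared norms.

Fix $g\in\SL(\R)$, and write $|\gamma|_g=|g^{-1}\gamma g|$ and $|\xi|_g=|g^{-1}\xi|$. The \emph{size} of a cusp is
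$$z_m(\xi)=|\xi|_g^{-2}\big(D_\xi(m)/m\big)^{\frac12}.$$
Let $\xi^0$ be a cusp minimizing $|\xi|_g$. Then $y=|\xi^0|_g^{-2}\ge\sqrt3/2$ is the height of $g\cdot i$ in $\SL(\Z)\backslash\mathbb H$. The next proof adapts the Type I and Type II counts of~\cite{KNS}.

\begin{lemma}\label{count}
For all $T>0$,
$$\|\cA_T[g,g]\|+\|\cA_T[g,wg]\|\ll m^\epsilon\big(1+z_m(\xi^0)\big)\,T\,(1+T/m)^3 .$$
\end{lemma}

\begin{proof}
Write $\xi=\xi^0$, $\n=\n_\xi$ and $D(\cdot)=D_\xi(\cdot)$. By~\eqref{ball} and Lemma~\ref{triality}, it suffices to prove
\begin{equation}\label{alphasum}
\sum_r\alpha_0(\Lambda(m,r))\ll m^\epsilon\big(m^2+my^2D(m)\big)
\end{equation}
for the majorant of type $(g,g;g,g)$. So we count lattice vectors of length at most a small constant $c$. They come from pairs of matrices with the same determinant and the same $e=(a,d,m^2)$, and each pair occurs for at most $e$ values of $r$. Put $u=e/(e,m)$ and $v=m/(e,m)$, so that $(u,v)=1$, $uv\mid m$ and $e=um/v$. After division by $(e,m)$, our matrices have diagonal entries divisible by $u$, off-diagonal entries divisible by $v$, and $|\gamma|_g\le cv$. We show that the number of pairs with equal determinant is
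\begin{equation}\label{pairs}
O\big(m^\epsilon(v^2+vy^2D(m)/u)\big),
\end{equation}
which gives~\eqref{alphasum}.

For a suitable $\sigma\in\SL(\Z)$ with first column $\xi$, the matrix $\gamma=\sigma\mat{x_1}{x_2}{x_3}{x_4}\sigma^{-1}$ satisfies $|\gamma|_g\asymp|x_1|+|x_2|/y+|x_3|y+|x_4|$. In particular $|\gamma|_g\gg1$ for integral $\gamma\notin\Z\n$. Call $\gamma$ \emph{triangular} if $x_3=0$. By Cauchy--Schwarz we may count pairs of triangular matrices and pairs of non-triangular matrices separately.

\emph{Triangular matrices.} The equation $\gamma\xi=x_1\xi$, taken modulo $v$, gives $v\mid\xi_1\xi_2(x_1-x_4)$. So there are $O(vD(v))$ choices for $(x_1,x_4)$, of which $O(D(v))$ have $x_1x_4=0$. By the divisor bound, $O(m^\epsilon vD(v))$ pairs of choices have equal products. The entry $x_2$ is then fixed modulo $uv/D(u)$, so it takes $O(1+yD(u)/u)$ values. As $D(u)D(v)\le D(m)$, we obtain~\eqref{pairs}.

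\emph{Non-triangular matrices.} Write $2\gamma=t+\beta$, where $t\in\Z$ and $\beta$ lies in the traceless part $R_v^0$ of $R_v$. This lattice has covolume $\asymp v^2$, and its dual lies in $(2v)^{-1}M_2(\Z)$. Hence every rational plane other than $\n^\perp$ meets it in a lattice of covolume $\gg v$. Consider the span of the points of $R_v^0$ of length $O(v)$. Whether it is the whole space, a plane or a line, we find $O(v)$ non-triangular $\beta$.

If $\beta$ and $\beta'$ have the same determinant, then their upper left entries $a,a'$ satisfy $a^2\equiv a'^2\bmod v^2$. This leaves $O(m^\epsilon)$ classes for $a'$ modulo $v$. If $a\equiv a'\bmod v$, then $(\beta-\beta')/v$ is integral of length $O(c)$, so it lies in $\Z\n$. As $x_3\ne0$, equality of determinants forces $\beta=\beta'$. So each determinant is taken $O(m^\epsilon)$ times. Finally, consider the equation $t_1^2-t_2^2=\det\beta_2-\det\beta_1$. It has $O(m^\epsilon v^2)$ solutions with both sides zero, by what we have just shown. It has $O(m^\epsilon v^2)$ other solutions, by the divisor bound.
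\end{proof}

The image and the kernel of a rational matrix of rank one are cusps. There are few such matrices unless both cusps have large size.

\begin{lemma}\label{singular}
Suppose that every cusp has size at most $Z$, where $Z\ge1$. Let $Y\ge1$ and $T\le m$. Let $\cA_T^\circ$ be the part of $\cA_T[g,g]$ that counts the $\gamma$ of rank one whose image or kernel has size at most $1/Y$. Then
$$\|\cA_T^\circ\|\ll m^\epsilon ZT\big(Y^{-\frac12}+T/m\big).$$
The same holds for $\cA_T[g,wg]$, with the condition imposed on $\gamma w$.
\end{lemma}

\begin{proof}
We have $\|\cA_T^\circ\|^2\le\sum_{e\mid m^2}eX_e^2$, where $X_e$ counts our matrices with $(a,d,m^2)=e$. Write $\gamma$, or $\gamma w$, as $x\mapsto t(\eta\wedge x)\xi$ with cusps $\xi,\eta$. Its length is $|t||\xi|_g|\eta|_g$. Put $M=\mathrm{lcm}(e,m)$ and $k=M/(M,t)$. Since $(e,m)\mid t$, we have $k\mid M/(e,m)\mid m$ and $M^2\ge kem$. Each prime power dividing $k$ divides both diagonal entries or both off-diagonal entries of the primitive matrix $\gamma/t$. So it divides a coordinate of $\xi$ and a coordinate of $\eta$. Counting the multiples $t$ of $M/k$ gives
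$$\sqrt e\,X_e\ll T\sum_{k\mid m}\sqrt{k/m}\sum_{\substack{k\mid\xi_1\xi_2,\ k\mid\eta_1\eta_2\\|\xi|_g|\eta|_g\le Tk/m}}\frac1{|\xi|_g|\eta|_g}.$$
These cusps satisfy $\sqrt{k/m}\,|\xi|_g^{-2}\le z_m(\xi)$, and they lie in $O(m^\epsilon)$ lattices of index $k$. Each lattice contains at most one cusp shorter than $\sqrt k$, and $O(V^2/k)$ cusps of length at most $V$ when $V\ge\sqrt k$. A pair of short cusps contributes at most $T(z_m(\xi)z_m(\eta))^{1/2}\le T(Z/Y)^{1/2}$. For given $\xi$, the sum over the long $\eta$ of one lattice is $O(T/(m|\xi|_g^2))$. Summing this over $\xi$, and arguing symmetrically, we see that the remaining pairs contribute $O(m^\epsilon ZT^2/m)$.
\end{proof}

\subsection{Orthogonality to characters}
Fix a majorant, and let $\|\cdot\|_{\rm op}$ be the corresponding operator norm.

\begin{lemma}\label{orthogonality}
There is an absolute constant $A_0\in\mathbb N$ with the following property. Let $U$ be a sufficiently large integer, put $K_i=U^{2^iA_0}$, and suppose that $K_{34}\mid q$. Let $\chi$ be a character modulo $q^2$ of conductor at least $q^2/U$. Assume that for $m=q/K_i$, $0\le i\le33$, we have $\mu(\Lambda(m,r))\ge U^{-2}$ for all but a proportion $U^{-2}$ of the $r$. Let $F$ be a function on lattices such that $|F|\le1$ and
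$$|F(\psi\Lambda)-F(\Lambda)|\le U\|\psi-1\|_{\rm op}$$
for all real isometries $\psi$ of $\nr$. Then
$$\Big|\sum_{r\in(\Z/q^2)^\times}\chi(r)F(\Lambda(q,r))\Big|\le\frac{q^2}U .$$
\end{lemma}

\begin{proof}
Suppose not. The exponents in $U^{O(1)}$ below do not depend on $A_0$. We may assume that $\tau(K_{34})\le U$.

\emph{Step 1: good vertices.} A \emph{vertex of level} $i$ is a pair $x=(m,r)$ with $m=q/K_i$ and $r\in(\Z/m^2)^\times$. We write $\Lambda_x=\Omega\oplus M_x^2$ as in~\eqref{split}. Reduction of $r$ sends a vertex of level $i$ to its \emph{parent} of level $i+1$. Each parent has $K_i^2$ children. Let $b(x)$ be the mean of $\chi(r')F(\Lambda(q,r'))$ over $r'\equiv r\bmod m^2$. Then $b$ at a parent is the mean of $b$ over its children.

Call $x$ \emph{good} if $|b(x)|\ge U^{-2}$, if $\mu(\Lambda_x)\ge U^{-2}$, and if, when $i\ge1$, at least a proportion $U^{-2}$ of its children are good. By induction, the vertices that are not good contribute at most $2(i+1)U^{-2}$ to the mean of $|b|$ at level $i$. That mean exceeds $1/U$. So there is a good vertex of level $33$.

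\emph{Step 2: matchings.} Let $E$ be the projection of $\cV$ to the diagonal entries. A \emph{matching of depth} $k$ from $x$ to $x'$ is an isometry $\psi$ of $\cV$ such that
$$\psi\Lambda_x=\Lambda_{x'},\qquad\|\psi-1\|_{\rm op}\ll U^{-5},\qquad(\psi E-E\psi)\Lambda_x\subset k\Lambda_{x'} .$$
Inverses and composites of matchings of depth $k$ are again matchings of depth $k$. We shall compose only a bounded number of times. If $x$ is good, then $\Lambda_x$ has a basis of vectors of length $O(U^2)$ and no non-zero vector shorter than $U^{-2}$. Hence
\begin{equation}\label{rigid}
\psi\Lambda_x=\Lambda_x\ \text{ and }\ \|\psi-1\|_{\rm op}\ll U^{-5}\quad\Longrightarrow\quad\psi=1 .
\end{equation}

We shall divide the good vertices of level $i$ into $T_i$ classes, so that any two vertices of a class are related by a matching of depth $K_i$, and so that
\begin{equation}\label{recursion}
T_0\le ZK_0^{64},\qquad T_{i+1}\le ZT_i^2K_i^{-4},\qquad Z=U^{O(1)} .
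\end{equation}
This is enough. Indeed, $ZT_0\le K_0^{65}$ if $A_0$ is large, and then $ZT_i\le K_i^{65-2i}$ by induction. So $T_{33}<1$, contradicting Step~1.

At level $0$, choose in each $\Lambda_x$ a basis of vectors of length $O(U^2)$. Sort the vertices by the positions of these vectors to within $U^{-20}$, and by the matrix of $E$ modulo $K_0$. Within a class the integral Gram matrices agree, and the map that takes one basis to another is a matching. This gives the bound for $T_0$. From now on we fix $i\le32$ and write $K=K_i$ and $H=K^2=K_{i+1}$.

\emph{Step 3: the class of a vertex almost determines its parent.} For $\zeta\in\P^1(M_x/HM_x)$ put
$$M_x[\zeta]=K^{-1}(\Z\zeta+HM_x),\qquad\Lambda_x[\zeta]=\Omega\oplus M_x[\zeta]^2 .$$
Then $\Lambda_x[he_1+e_2]=\Lambda(q,r+hm^2)$, while $\Lambda_x[e_1]$ is the lattice of the parent of $x$. Since $q^2\mid m^4$, we have $\chi(r+hm^2)=\chi(r)e(\omega h/H)$ for some $\omega$. The hypothesis on the conductor gives $(\omega,H)\le U$. So for good $x$,
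\begin{equation}\label{correlation}
\Big|\sum_{h\bmod H}F(\Lambda_x[he_1+e_2])\,e(\omega h/H)\Big|\ge HU^{-2}.
\end{equation}

Fix $x_0$ in a class, and a matching $\psi_x$ of depth $K$ from $x_0$ to each $x$ in the class. With respect to~\eqref{split}, the off-diagonal blocks of $\psi_x$ are divisible by $K$. So the block $M_{x_0}^2\to M_x^2$ preserves the determinant modulo $K^2=H$. Over a local ring, a linear map of $2\times2$ matrices that preserves the determinant has the form $X\mapsto\gamma X\gamma'$ or $X\mapsto\gamma X^T\gamma'$. Split the class into at most $\tau(H)$ parts according to the set of primes at which a transpose occurs. In each part choose a new $x_0$, and compose the matchings accordingly. The block is now induced by an isomorphism $\gamma_x:M_{x_0}/H\to M_x/H$, together with a mixing of the two copies. Since $KM_x\subset M_x[\zeta]\subset K^{-1}M_x$, it follows that
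$$\psi_x\Lambda_{x_0}[\zeta]=\Lambda_x[\gamma_x\zeta]\qquad\text{for all }\zeta .$$
By~\eqref{correlation} and the Lipschitz condition, $\gamma_x^{-1}e_1$ is a pole of the function $\zeta\mapsto F(\Lambda_{x_0}[\zeta])$. By Lemma~\ref{poles} it takes $U^{O(1)}$ values, and we split the class according to this value. We obtain $T'\le U^{O(1)}T_i$ \emph{refined classes}. Two vertices of a refined class are related by a matching of depth $K$ that also carries the lattice of one parent to the lattice of the other.

\emph{Step 4: two children almost determine the class of the parent.} Let $x$ be a good vertex of level $i+1$. Its children have the lattices $\Omega\oplus M_h^2$, where $M_h=K^{-1}(\Z(he_1+e_2)+HM_x)$ and $h\in\Z/H$. By~\eqref{rigid}, its good children lie in distinct refined classes. Call a pair of children \emph{transverse} if $(h_1-h_2,H)\le U^6$. The pairs that are not transverse form a proportion at most $\tau(H)U^{-6}$. So the transverse pairs of good children give at least $\frac12U^{-4}H^2$ distinct ordered pairs of refined classes. Call these the \emph{signatures} of $x$.

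Suppose that $x$ and $x'$ share a signature. Step~3 gives two matchings between their children, and both take $\Lambda_x$ to $\Lambda_{x'}$. By~\eqref{rigid} they are one and the same map $\psi$. With $e=(h_1-h_2,H)$, and $e'$ defined likewise for $x'$, we have
$$M_{h_1}+M_{h_2}\supset\frac eKM_x,\qquad M'_{h_1'}\cap M'_{h_2'}\subset\frac K{e'}M_{x'} .$$
The commutator $\psi E-E\psi$ exchanges the two summands of~\eqref{split}, and is divisible by $K$ at both children. It therefore maps $M_x^2$ into $(H/e)\Omega$, and $\Omega$ into $(H/e')M_{x'}^2$. So $\psi$ is a matching from $x$ to $x'$ of depth $H/k$, for some $k\le U^{12}$.

Choose a maximal family of good vertices of level $i+1$ with disjoint sets of signatures. It has at most $2U^4T'^2H^{-2}$ members. Every good $x$ receives a matching $\psi_x$ of depth $H/k$, with $k\le U^{12}$, from some member $x_0$. The endomorphism $\psi_x^{-1}E\psi_x$ of $\Lambda_{x_0}$ is congruent to $E$ modulo $H/k$, so it takes $U^{O(1)}$ values modulo $H$. Sort the $x$ by $x_0$ and by this value. Two vertices in the same class are related by $\psi_{x'}\psi_x^{-1}$, which has depth $H$. This proves~\eqref{recursion}.
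\end{proof}

\section{Global computations}\label{global}

\subsection{Notations}
After a twist by $|\det|^{it}$ we may assume that the central character is trivial on the positive reals. Put $\Gamma=R\cap\SL(\Z)$. The balanced newform satisfies $f(\gamma g)=\chi(d_\gamma)f(g)$ for $\gamma\in\Gamma$, where $\chi$ is a character modulo $q^2$ of conductor $C$. By strong approximation, $\|f\|_\infty=\|\phi\|_\infty$.

For a matrix $\delta$ of positive determinant put $\delta^*=\delta/\sqrt{\det\delta}$. The Hecke operators are
$$T_nu(g)=n^{-\frac12}\sum_{\delta\in\Gamma\backslash R,\ \det\delta=n}\chi(a_\delta)\,u(\delta^*g).$$
For $(n,N)=1$ we choose representatives with $a_\delta\equiv1\bmod q^2$, and we write $T_nf=\lambda(n)f$.

Let $\mathcal O$ be an orthonormal basis of the cusp forms for $(\Gamma,\chi)$ that have the weight of $f$ and these eigenvalues. This space is spanned by right translates of $\phi$, indexed by the divisors of the squarefree integer $q^2/N$. Their Gram matrix is a tensor product of $2\times2$ matrices whose off-diagonal entries are at most $p^{-1/2}$ in modulus. Hence
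\begin{equation}\label{old}
|\mathcal O|\ll N^\epsilon,\qquad\|u\|_\infty\ll N^\epsilon\|\phi\|_\infty\quad(u\in\mathcal O),\qquad\sum_{u\in\mathcal O}|u(g)|^2\ge|f(g)|^2 .
\end{equation}

We fix $g\in\SL(\R)$, and use the notation of \S\ref{counting} with $m=q$. We write $z=z_q$ and $L=L_{\xi^0}$, so that $z(\xi^0)=y/\sqrt L$.

\subsection{The Whittaker expansion}
We shall use the bound
\begin{equation}\label{eighth}
\sum_{n\le X,\ (n,N)=1}|\lambda(n)|^8\ll X(NX)^\epsilon .
\end{equation}
As in~\cite{HNS}, it follows from the inequality $|\lambda(p)|^8\ll1+|\lambda(p^4)|^2$, from the automorphy of the fourth symmetric power and the exponent $\frac7{64}$ of~\cite{Kim}, and from the bounds of~\cite{Li} at the edge of the critical strip.

\begin{lemma}\label{whittaker}
We have
$$|f(g)|\le\|W_\phi\|_\infty+O\Big(N^\epsilon J^{\frac12}\big(q^{\frac14}+L^{\frac18}(q/y)^{\frac12}\big)\Big).$$
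\end{lemma}

\begin{proof}
We may assume that $g=\sigma n(x)h_{\sqrt y}$, where $\sigma\in\SL(\Z)$ has first column $\xi=\xi^0$. The Whittaker expansion reads $f(g)=\sum_{t\in\Q^\times}W(t)e(tx)$, where each $W(t)$ is a value of $W_\phi$. Since $1+q\n_\xi\in\Gamma$, the sum is supported on
$$e(qt)=\chi(1+q)^{\xi_1\xi_2}.$$
The order of $\chi(1+q)$ divides $q$ and is at least $q/J$. So the right-hand side has an order $L'$ with $L'\mid q$ and $L'\ge L/J$.

Write $t=\pm t_Nn$, where $t_N>0$ is composed of primes dividing $N$, and $n$ is a positive integer coprime to $N$. The terms with $|t|>N^\epsilon/y$ are negligible. Since $qL't_N$ is an integer, $t_N$ takes $O(N^\epsilon)$ values. For each of them, $\pm n$ lies in a single class modulo $L'$, and $n\le N^\epsilon qL'/y$. Let $s$ be the numerator of $t_N$. By Lemma~\ref{pointwise},
$$W(t)\ll N^\epsilon L^{\frac12}s^{-\frac14}|\lambda(n)|n^{-\frac12}.$$
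By H\"older's inequality and~\eqref{eighth}, a dyadic range $n\asymp X$ with $n\ge L'/2$ contributes
$$\ll N^\epsilon L^{\frac12}X^{-\frac12}X^{\frac18}(X/L')^{\frac78}\ll N^\epsilon J^{\frac38}L^{\frac18}(q/y)^{\frac12}.$$

There remain $O(N^\epsilon)$ terms. At most one has $|qt|<\frac12$, and we bound it by $\|W_\phi\|_\infty$. The denominator of $t$ is divisible by $L'^2$, so the others have $sn\ge L'^2/2q$. By~\eqref{eighth}, each of them is $\ll N^\epsilon L^{1/2}(sn)^{-1/4}\ll N^\epsilon J^{1/2}q^{1/4}$.
\end{proof}

\subsection{The theta inequality}
Let $\Delta$ be a finite set of Hecke representatives of determinant coprime to $N$, with coefficients $c_\delta$. For a Schwartz function $\Phi$ on $M_2(\R)$ and $T>0$ put
$$\Xi_{\Phi,T}(\iota)=\sum_{\delta\in\Delta}c_\delta\sum_{\gamma\in R,\ \iota(\gamma)=\iota}\Phi\big(g^{-1}\gamma\delta^*g/T\big).$$
Let $R'\subset R$ be the sublattice on which $a\equiv d\equiv0\bmod q^2$. For a cusp $\xi$ we define $\Xi^\xi_{\Phi,T}$ as follows. Keep only the $\gamma$ for which $\gamma\delta$ stabilizes the line $\Q\xi$. These form cosets of the cyclic group $R'\cap\Q\n_\xi\delta^{-1}$. Replace the sum over each coset, which is indexed by $\Z$, by the corresponding integral over $\R$.

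\begin{lemma}\label{theta}
There is a bounded set $\mathcal B$ of Schwartz functions such that, for every finite set $\Sigma$ of cusps,
$$\Big|\sum_{u\in\mathcal O}\overline{u(g)}\sum_{\delta}c_\delta u(\delta^*g)\Big|^2\ll N^\epsilon q^2\int_0^{2q}\sup_{\Phi\in\mathcal B}\Big\|\mathbf 1_{n\ne0}\Big(\Xi_{\Phi,T}-\sum_{\xi\in\Sigma}\Xi^\xi_{\Phi,T}\Big)\Big\|_\chi^2\,\frac{dT}{T^3}.$$
\end{lemma}

\begin{proof}
Denote the double sum on the left by $S$. Let $\omega$ be the Weil representation of $\SL(\R)$, so that $\omega(n(x)h_t)\Phi(X)=t^2e(x\det X)\Phi(tX)$.

\emph{The lower bound.} Fix $0\ne V\in C_c^\infty(\R_{>0})$. Fix $\varrho\in C_c^\infty(\SL(\R))$, equivariant on both sides for the weight of $f$, such that $\int\varrho(g_1^{-1}g_2)f(g_1)\,dg_1=f(g_2)$. Put $\Phi_0(X)=(\det X)^{-1}V(\det X)\varrho(X^*)$ for $\det X>0$, and $\Phi_0=0$ elsewhere. The kernel
$$\theta(g_1,g_2;h)=\sum_{\gamma\in R}\chi(a_\gamma)\,\omega(h)\Phi_0(g_1^{-1}\gamma g_2)$$
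has level $q^2$ and character $\chi$ in $h$. Unfolding gives, for any cusp form $u$ and with $u'$ its convolution with $\varrho$,
\begin{equation}\label{unfold}
\int_{\Gamma\backslash\SL(\R)}\theta(g_1,g_2;n(x)h_{\sqrt s})\,u(g_1)\,dg_1=\sum_{n\ge1}n^{-\frac12}V(ns)e(nx)\,T_nu'(g_2).
\end{equation}
An automorphic function of $h$ is determined by its values on upper triangular matrices. So~\eqref{unfold} shows that $\theta$ intertwines the Hecke operators in $g_1$ and in $h$ away from $N$. By~\cite{Shimizu}, the integral of $\theta$ against a cusp form in one of these two variables is a cusp form in the other. Now project $\sum_\delta c_\delta\theta(g,\delta^*g;\cdot)$ to the cusp forms with eigenvalues $\lambda(n)$. By strong multiplicity one, the projection $\theta_\pi$ is obtained by expanding in $g_1$ over the basis $\mathcal O$. By~\eqref{unfold}, its first Fourier coefficient is $V(s)S/\mathrm{vol}(\Gamma\backslash\SL(\R))$.

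Let $\mathcal D$ be right differentiation along $n(x)$. It multiplies this coefficient by $2\pi is$. Express the norm of $\mathcal D\theta_\pi$ through its Whittaker function~\cite[Lemma~2.2.3]{MV}, and keep only the contribution of the units at each $p\mid N$. Since $L(1,\mathrm{Ad}\,\pi)\gg N^{-\epsilon}$ by~\cite{HL}, we get, for the probability measure,
\begin{equation}\label{bessel}
|S|\ll N^\epsilon q^2\|\mathcal D\theta_\pi\|_2 .
\end{equation}

\emph{The upper bound.} For $a,d$ modulo $q^2$ let $\Theta_{a,d}(h)$ be the sum of $c_\delta\,\omega(h)\Phi_0(g^{-1}\gamma\delta^*g/q)$ over $\delta\in\Delta$ and over the $\gamma\in R$ with diagonal $(a,d)$. Then
$$q^2\sum_\delta c_\delta\theta(g,\delta^*g;h_{1/q}h)=q\sum_t\chi(t)\hat\Theta_{t,0}(h),\qquad\hat\Theta_{a,b}=\frac1q\sum_de\Big(\frac{bd}{q^2}\Big)\Theta_{a,d}.$$
The dual of $R'$ for the form $\det/q^2$ is $R$. So Poisson summation gives $\hat\Theta_x(\sigma h)=\hat\Theta_{x\sigma}(h)$ for $\sigma\in\SL(\Z)$. Let $|\Theta|_\chi$ be defined as in~\eqref{seminorm}, without the variable $n$. Then $|\Theta|^2_\chi=\sum_r\chi(r)\sum_x\hat\Theta_{rx}\overline{\hat\Theta_x}$, so $|\Theta(h)|_\chi$ is invariant under $\SL(\Z)$. There are at least $q^2\varphi(q^2)$ primitive vectors modulo $q^2$. Hence for any vector $\Theta$,
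\begin{equation}\label{cosets}
\frac1{|\SL(\Z/q^2)|}\sum_{\sigma\in\SL(\Z/q^2)}\Big|q\sum_t\chi(t)\hat\Theta_{(t,0)\sigma}\Big|^2\le|\Theta|_\chi^2 .
\end{equation}

Define $\Theta^\xi$ from $\Theta$ as $\Xi^\xi$ was defined from $\Xi$. Adelically, this operation integrates the Schwartz function along an isotropic line and restricts it to the orthogonal complement of the line. It intertwines the Weil representation of $M_2$ with that of a hyperbolic plane. So $\Theta^\xi$ obeys the same transformation law as $\Theta$. By Poisson summation in one variable, a theta function of a hyperbolic plane is the sum of a constant and an incomplete Eisenstein series. It is therefore orthogonal to cusp forms, and we may replace $\Theta$ by $\Theta'=\Theta-\sum_\xi\Theta^\xi$.

Write $h=n(x)h_{\sqrt s}k$ with $k\in\mathrm{SO}_2(\R)$. For $s>1$ we may also remove the constant term of $\mathcal D\Theta'$, which consists of the terms with $\det\gamma=0$. By Bessel's inequality and~\eqref{cosets}, $q^4\|\mathcal D\theta_\pi\|_2^2$ is bounded by the integral, over the standard fundamental domain, of the squared seminorm of the function so truncated.

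It remains to remove the constant term on the compact part $s\le1$. Choose $\sigma_1,\sigma_2,\sigma_3\in\SL(\Z)$ taking $\infty,0,1$ to $\infty$. The unipotent directions at these three cusps span the Lie algebra. So on the compact part
$$|\mathcal D\Theta'(h)|_\chi\ll\sum_{i=1}^3|(\partial_x\Theta')(\sigma_ih)|_\chi ,$$
and the points $\sigma_ih$ have $\frac14\le s\le2$. The derivative $\partial_x$ kills the constant term, and multiplies the Schwartz function by $2\pi is^{-1}\det$.

Finally, enlarge the domain to $0\le x\le1$, $s\ge\frac14$, apply Parseval's identity in $x$, and put $T=q/\sqrt s$. With~\eqref{bessel} this proves the lemma, where $\mathcal B$ consists of the functions $\omega(k)\omega(\mathcal D)\Phi_0$ and $\det\cdot\,\omega(k)\Phi_0$.
\end{proof}

Take first $\Delta=\{1\}$ and $\Sigma=\varnothing$. A matrix with $n\ne0$ has length at least $1$, so the integrand decays rapidly as $T\to0$. Lemma~\ref{count} gives
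\begin{equation}\label{unamplified}
f(g)\ll N^\epsilon q^{\frac12}\big(1+y/\sqrt L\big)^{\frac12}.
\end{equation}
We use this for $y\le L^{1/4}$, and Lemma~\ref{whittaker} with~\eqref{sahalocal} otherwise. This yields
\begin{equation}\label{apriori}
\|\phi\|_\infty\ll N^\epsilon J^{\frac12}q^{\frac12}.
\end{equation}

\subsection{Sup norms: away from the cusps}
This subsection is devoted to the following bound.

\begin{lemma}\label{amplified}
Let $A$ be a large absolute constant. Suppose that $Q^A\mid N$, $Q\ge\max(J,N^\epsilon)$ and $y\le L^{\frac14}Q^2$. Then $f(g)\ll q^{\frac12}/Q$.
\end{lemma}

We may assume that $N$ is large, so that divisor functions, logarithms and constants are at most $Q$. We may also assume that $|f(g)|\ge q^{1/2}/Q$. Then $\|\phi\|_\infty\le Q^2|f(g)|$ by~\eqref{apriori}.

\subsubsection{Special cusps}
We use parameters
$$B=Q^b,\qquad P=B^{A_1},\qquad Y=P^{A_2},$$
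where $A_1$, and then $A_2$, are large absolute integers. Exponents in $B^{O(1)}$ will not depend on $A_1$ or $A_2$, and exponents in $P^{O(1)}$ will not depend on $A_2$.

Every cusp other than $\xi^0$ has $|\xi|_g\ge1$, and $z(\xi^0)\le Q^2L^{-1/4}$. So every cusp has size at most $Q^2$. Moreover, if $X\ge Q$ and $z(\xi)\ge1/X$, then $L_\xi$ and $|\xi|_g^{\pm1}$ are at most $X^{O(1)}$. The traceless matrices $L_\xi\n_\xi$ have diagonal entries divisible by $q$, so they lie in a lattice of covolume $\asymp q$. Any three of them are linearly independent. If $A$ is large, it follows that at most two cusps have size at least $Q^{-(A_1A_2)^3}$.

We can therefore choose $b\in\{1,A_1A_2,(A_1A_2)^2\}$ so that no cusp has size in $[1/Y,1/B)$. Call a cusp \emph{special} if its size is at least $1/B$, and let $\Sigma$ be the set of special cusps. There are at most two. They satisfy $L_\xi\le B^{O(1)}$ and $|\xi|_g^2\le B$.

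\subsubsection{The amplifier}
Consider the primes $l\in[P,2P]$ that do not divide $N$. If at least half of them have $|\lambda(l)|\ge\frac12$, let $\cL$ be the set of these primes and put $\nu=1$. Otherwise let $\cL$ be the set of squares $l^2$ with $|\lambda(l)|<\frac12$, and put $\nu=2$. In both cases $|\cL|\gg P/\log P$, and $|\lambda(\ell)|\ge\frac12$ for $\ell=l^\nu\in\cL$.

Let $\Delta$ consist of the representatives $\delta$ of determinant $\ell\in\cL$ such that
\begin{equation}\label{retained}
\delta\xi\not\equiv0\pmod l\qquad\text{for all }\xi\in\Sigma .
\end{equation}
Put $c_\delta=\ell^{-1/2}|\lambda(\ell)|/\lambda(\ell)$.

The condition~\eqref{retained} costs little. Let $\delta_\xi$ be the representative of determinant $l$ that kills $\xi$ modulo $l$. The terms of $T_\ell u(g)$ excluded by $\xi$ add up to $l^{-1/2}\lambda(\ell/l)u(\delta_\xi^*g)$. Two special cusps are independent modulo $l$, so the only term that both can exclude is the scalar one, of weight $1/l$. By~\eqref{old},
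\begin{equation}\label{gain}
\Big|\sum_{u\in\mathcal O}\overline{u(g)}\sum_{\delta\in\Delta}c_\delta u(\delta^*g)\Big|\gg|\cL|\,|f(g)|^2 .
\end{equation}

In Lemma~\ref{theta} we may assume, at a negligible cost, that $\Phi$ is supported on $|X|\le Q$ and that $T\ge1/Q$. Call a matrix \emph{regular} if it stabilizes no line $\Q\xi$ with $\xi\in\Sigma$. Let $\Xi^{\rm reg}$ be the part of $\Xi_{\Phi,T}$ in which $\gamma\delta$ is regular, and write
$$\Xi_{\Phi,T}-\sum_{\xi\in\Sigma}\Xi_{\Phi,T}^\xi=\Xi^{\rm reg}+\Xi^{\rm rem}.$$
We shall prove
\begin{equation}\label{goal}
\|\mathbf 1_{n\ne0}\Xi^{\rm rem}\|_\chi^2+\|\Xi^{\rm reg}\|_\chi^2\ll B^{O(1)}|\cL|\,T^2 .
\end{equation}
Together with~\eqref{gain} and Lemma~\ref{theta}, this gives $|f(g)|^4\ll B^{O(1)}q^2/P$. That proves Lemma~\ref{amplified} if $A_1$ is large.

\subsubsection{The remainder}
Fix $\xi\in\Sigma$ and $\ell\in\cL$. Take a basis of $\Z_l^2$ that begins with $\xi$, and ends with the other special cusp if there is one. Up to $\GL(\Z_l)$ on the left, the $\delta\in\Delta$ of determinant $\ell$ are the matrices $\mat1j0\ell$ with $j$ modulo $\ell$, subject to $l\nmid j$ if $|\Sigma|=2$. Such a matrix divides $\gamma'=\mat{x_1}{x_2}0{x_4}$ on the right if and only if $\ell\mid x_4$ and $x_2\equiv x_1j\bmod\ell$.

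The $\gamma'\in R$ with given $x_1,x_4$ form at most $L_\xi$ progressions of step $qL_\xi\n_\xi$. Along each of them the index of $\gamma'\delta^{-1}$ is constant, and $x_2$ runs over all classes modulo $\ell$. So the number of $\delta$ dividing $\gamma'$ is a combination of at most two indicator functions of subprogressions, with coefficients at most $(x_1,\ell)$. A sum over a progression differs from the corresponding integral by at most the total variation of the function, which here is $O(1)$. Hence each progression contributes $O(\ell^{-1/2}(x_1,\ell))$ to $\Xi^{\rm rem}$. If $|\Sigma|=2$, the matrices that stabilize both cusps have been used twice. There is at most one of them for given $x_1,x_4$, and it obeys the same bound.

Writing $x_4=\ell x$, we obtain
$$\sum_{a,d}|\Xi^{\rm rem}(n,a,d)|\ll B^{O(1)}\sum_{\substack{x_1x=n\\x_1\ll QTP^{\nu/2},\ x\ll QTP^{-\nu/2}}}\ \sum_{\ell\in\cL}\frac{(x_1,\ell)}{\sqrt\ell}.$$
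The inner sum has mean square $O(|\cL|)$ over any range $0<|x_1|\le X$. So~\eqref{crude} and the divisor bound give the first half of~\eqref{goal}.

\subsubsection{The regular part: bounded lattices}
For $\gamma'\in R$ the integer $\xi\wedge\gamma'\xi$ is a multiple of $D_\xi(q)$. So we can detect regularity by the factor $\prod_{\xi\in\Sigma}\min(1,|\xi\wedge\gamma'\xi|/D_\xi(q))$, which makes sense for real $\gamma'$. Expanding~\eqref{seminorm} gives
$$\|\Xi^{\rm reg}\|_\chi^2=\sum_{\delta_1,\delta_2}c_{\delta_1}\overline{c_{\delta_2}}\sum_r\chi(r)F_{\delta_1,\delta_2}(\Lambda(q,r)),\qquad F_{\delta_1,\delta_2}(\Lambda)=\sum_{\substack{0\ne v\in\Lambda\\ \nr(v)=0}}\Psi_{\delta_1,\delta_2}(v).$$
The zero vector has dropped out because $\chi$ is non-trivial. We use the majorants~\eqref{frames} with $(g_1,g_2,g_3,g_4)=(g,\delta_1^*g,g,\delta_2^*g)$. The weight $\Psi=\Psi_{\delta_1,\delta_2}$ is bounded and supported on $|v|_0\le\rho$, where $\rho=2QT/q$. Its Lipschitz constant is $O(q/T+P^{O(1)})$. It vanishes at $v=(X_1,X_2)$ unless $X_1\delta_1$ and $X_2\delta_2$ are regular.

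Write $F_{\delta_1,\delta_2}=F^\flat+F^\sharp$, where $F^\flat=F_{\delta_1,\delta_2}\cdot\min(1,\max(0,Y\mu_0-1))$. The function $F^\flat$ vanishes unless $\rho\ge1/Y$. Its size and its Lipschitz constant are at most $Y^{O(1)}$.

We apply Lemma~\ref{orthogonality} to $Y^{-O(1)}F^\flat$, with a parameter $U\ge Y^{A_3}$ for a large absolute integer $A_3$. Let us check the hypothesis at $m=q/K_i$. We use the injections $\gamma\mapsto\gamma\delta_j$ and Lemma~\ref{count}. They show that the proportion of $r$ with $\mu_0(\Lambda(m,r))<U^{-2}$ is at most $P^{O(1)}(1+z_m(\xi^0)^2)U^{-4}$. So it suffices to have $z_m(\xi^0)^2\le U$. Now
$$z_m(\xi^0)^2\le y^2\min(1,K_{33}/L)\le Q^4\min\big(L^{\frac12},K_{33}L^{-\frac12}\big).$$
Put $U_1=Y^{A_3}$ and $U_2=U_1^{2^{34}A_0}$. If $L\ge U_2$ the condition holds with $U=U_1$, and otherwise it holds with $U=U_2$. In either case $K_{34}$ is a bounded power of $Q$, so it divides $q$ if $A$ is large. Hence the total contribution of $F^\flat$ is at most $Y^{O(1)}q^2/U$. This is $O(T^2)$ if $A_3$ is large, because $T\gg q/(QY)$.

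\subsubsection{The regular part: lattices in the cusp}
For a vector $\sigma=(X_1,X_2)$ and $i=0,1,2$, define its \emph{$i$-components} to be, respectively,
$$(X_1\delta_1^*,\ X_2\delta_2^*),\qquad(X_1,\ \delta_1^{*-1}X_2\delta_2^*),\qquad(X_1w\delta_2^*,\ \delta_1^{*-1}X_2w).$$
Then $|\sigma|_i$ is the norm of this pair for $|\cdot|_g$. Written in components, the products keep the form~\eqref{products}, without the factors $w^{-1}$. Call a matrix \emph{special} if it is zero, or has rank one with special image and special kernel. Call $\sigma$ \emph{$i$-special} if both of its $i$-components are special.

\begin{lemma}\label{witness}
If $F^\sharp(\Lambda)\ne0$ for $\Lambda=\Lambda(q,r)$, then for some $i$ there is a vector $\sigma\in\Lambda$ that is not $i$-special and satisfies
$$|\sigma|_i\ll QY^{-\frac12},\qquad F^\sharp(\Lambda)\ll Q^{O(1)}\rho^2|\sigma|_i^{-2}.$$
\end{lemma}

\begin{proof}
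We have $\mu_0\le2/Y$, and there is a non-zero $v=(\gamma_1,\gamma_2)/q\in\Lambda$ with $\Psi(v)\ne0$. If the lattice points with $|\cdot|_0\le\rho$ are collinear, we take $i=0$ and let $\sigma$ be the shortest. It is proportional to $v$, so it is not $0$-special, and~\eqref{ball} gives the bound.

Otherwise $F^\sharp(\Lambda)\ll Q^6\rho^2\alpha_0$, and $\alpha_0\gg Y$. By Lemma~\ref{triality} there is a non-zero $\sigma$ with $|\sigma|_i^2\ll1/\alpha_0$, for $i=1$ or $2$. Put $\sigma'=v*\sigma$ if $i=1$, and $\sigma'=v\circ\sigma$ if $i=2$. Then $|\sigma'|_{3-i}\ll Q|\sigma|_i$. We are done unless $\sigma$ is $i$-special and $\sigma'$ is $(3-i)$-special, so assume this.

The first component of $\sigma'$ has the form $\pm(XZ-Z'X')$. Here $Z,Z'$ are the components of $\sigma$, and $X,X'$ are components of $v$ or their adjugates. If $Z$ and $Z'$ are both non-zero, the vanishing of the determinant says that $\mathrm{tr}(XZ\bar X'\bar Z')=0$. This trace is a non-zero multiple of $(\eta_1\wedge X\eta_2)(\eta_3\wedge\bar X'\eta_4)$, with special cusps $\eta_j$. If one of $Z,Z'$ is zero, we look at the image or the kernel of the component. In every case we find special cusps $\xi,\xi'$ and $\gamma'=\gamma_j\delta_j$ such that $\xi'\wedge\gamma'\xi=0$.

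Since $\gamma'$ is regular, we have $\xi\ne\xi'$, and
$$(\xi\wedge\xi')^2\det\gamma'=(\xi\wedge\gamma'\xi)(\xi'\wedge\gamma'\xi')\ne0 .$$
Let $\ell=l^\nu=\det\delta_j$. Each factor on the right is a divisor of $q$ times a non-zero integer of size at most $B^{O(1)}\sqrt\ell<\ell$. But $\ell\mid\det\gamma'$. Hence $\ell=l^2$, and $l$ divides each factor exactly once. It follows that $\gamma_j$ is invertible modulo $l$, and that $\gamma'\xi\equiv0\bmod l$. Thus $\delta_j\xi\equiv0\bmod l$, contradicting~\eqref{retained}.
\end{proof}

All non-zero vectors have length at least $N^{-O(1)}$, and the vectors of Lemma~\ref{witness} are short enough to be isotropic. After a dyadic decomposition, the following lemma therefore bounds the contribution of $F^\sharp$ by $Q^{O(1)}\rho^2|\cL|q^2\ll Q^{O(1)}|\cL|T^2$. This completes the proof of~\eqref{goal}, and of Lemma~\ref{amplified}.

\begin{lemma}
For $i\in\{0,1,2\}$ and $X\ll qQY^{-\frac12}$,
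$$\sum_{\delta_1,\delta_2}|c_{\delta_1}c_{\delta_2}|\sum_r\#\big\{\sigma\in\Lambda(q,r)\text{ not $i$-special}:|\sigma|_i\le X/q\big\}\ll Q^{O(1)}|\cL|X^2 .$$
\end{lemma}

\begin{proof}
The two components of $\sigma$ have the same determinant. Suppose first that it vanishes. Then one component has rank one, with image or kernel of size below $1/Y$. Clearing denominators embeds the components in $R$ or $Rw$. This multiplies lengths by $P^{O(1)}$ and preserves the seminorm. By Cauchy--Schwarz and Lemmas~\ref{count} and~\ref{singular}, these vectors contribute $P^{O(1)}X^2Y^{-1/2}$. This is $O(X^2)$ if $A_2$ is large.

For non-zero determinants we use the Hecke relation. If $\det\gamma'=\ell n\ne0$, the number of representatives of determinant $\ell$ that divide $\gamma'$ on the right is the sum of the divisors $e$ of $(\ell,n)$ with $\gamma'/e\in R$. So for $n\ne0$,
\begin{equation}\label{hecke}
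\sum_\delta|c_\delta|\,\cA_X[g_1,\delta^*g_2](n,a,d)\le\sum_{\ell\in\cL}\sum_{e\mid(\ell,n)}\frac e{\sqrt\ell}\,\cA_{X\sqrt\ell/e}[g_1,g_2]\Big(\frac{\ell n}{e^2},\frac ae,\frac{\ell d}e\Big).
\end{equation}
Suppose that $\|\cA_{X'}[g_1,g_2]\|\le MX'$ for $X'\le2PX$. We claim that the right-hand side, restricted to $n\ne0$, has norm $O(|\cL|^{1/2}MX\log N)$. The squared norm is a sum over $n$, and each non-zero determinant that occurs is divisible by $O(\log N)$ of our primes. For the terms with $e=1$, apply Cauchy--Schwarz in $\ell$. Each determinant $\ell n$ then occurs $O(\log N)$ times, so the squared norm is $\ll|\cL|P^{-\nu}(MXP^{\nu/2})^2\log N$. Each term with $e>1$ has norm at most $MX$ and is supported on $l\mid n$. So these terms have total squared norm $O(|\cL|M^2X^2\log N)$. This proves the claim.

The claim applies equally to non-negative combinations of the functions $\cA[g_1,g_2]$. It applies to sums over $\delta$ in the first variable, by the symmetry $\gamma\mapsto\bar\gamma$. It also applies with $w\delta w^{-1}$ in place of $\delta$, since $w$ normalizes $R$ and the norm does not depend on the choice of representatives.

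For $i=0,1,2$, the count that we need is at most the inner product of the two functions
\begin{align*}
&\textstyle\sum|c_{\delta_1}|\cA_X[g,\delta_1^*g]&&\text{and}&&\textstyle\sum|c_{\delta_2}|\cA_X[g,\delta_2^*g],\\
&\cA_X[g,g]&&\text{and}&&\textstyle\sum|c_{\delta_1}c_{\delta_2}|\cA_X[\delta_1^*g,\delta_2^*g],\\
&\textstyle\sum|c_{\delta_2}|\cA_X[g,w\delta_2^*g]&&\text{and}&&\textstyle\sum|c_{\delta_1}|\cA_X[\delta_1^*g,wg],
\end{align*}
respectively, restricted to $n\ne0$. Since $4P^2X\le q$, Lemma~\ref{count} allows us to start from $M=Q^3$. In each case two applications of the claim give the result.
\end{proof}

\subsection{Sup norms: conclusion}
Let $Q^A\mid N$, and note that $q^{1/2}\le(JN)^{1/4}$. Suppose first that $y\le L^{1/4}Q^2$. If $Q\ge\max(J,N^\epsilon)$ we apply Lemma~\ref{amplified}. If not, then~\eqref{unamplified} gives $f(g)\ll N^\epsilon q^{1/2}Q\le N^{3\epsilon}J^2q^{1/2}/Q$. In both cases
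$$f(g)\ll J^3N^{\frac14+\epsilon}Q^{-1}.$$
Since $L\ge1$, this proves Theorem~\ref{bulk}.

If $y>L^{1/4}Q^2$, then Lemma~\ref{whittaker} gives $|f(g)|\le\|W_\phi\|_\infty+O(N^\epsilon J^{1/2}q^{1/2}/Q)$, because $Q\le q^{1/4}$. Together with~\eqref{lower}, this proves Theorem~\ref{main}.

Finally, take $\delta=1/(20A)$, and let $N=p^n$ and $C$ be as in Theorem~\ref{depth}. Then $p\le N^\delta$ and $J\le N^{2\delta}$. By~\eqref{lower} and~\eqref{sahalocal} we have $\|W_\phi\|_\infty\gg N^{1/4-\delta-\epsilon}$. Apply Theorem~\ref{main} with $Q=p^{\lfloor n/A\rfloor}\ge N^{10\delta}$. The relative error is $O(N^{-3\delta+2\epsilon})$, which gives the asymptotic formula. The last statement of Theorem~\ref{depth} then follows from~\eqref{lower} and Lemma~\ref{localsize}.

\end{document}
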